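\documentclass[a4paper,11pt]{article}
\usepackage{jheppub}
\usepackage[utf8]{inputenc}
\usepackage{mathtools}
\let\Re\relax\let\Im\relax
\DeclareMathOperator{\Re}{Re}
\DeclareMathOperator{\Im}{Im}
\renewcommand{\d}{\mathrm{d}}
\newcommand{\p}{\partial}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cD}{\mathcal D}
\newcommand{\cS}{\mathcal S}
\newcommand{\nrm}[1]{[\![#1]\!]}
\newcommand{\bulletpoint}{\medskip\noindent$\bullet$ }

\title{Closed forms for the elliptic three-loop integrals of hadronic vacuum
polarization in chiral perturbation theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\abstract{Two of the six elliptic master integrals of three-loop hadronic vacuum
polarization in chiral perturbation theory have so far been evaluated by numerical
contour integration. We solve both in closed form. They require a single new function,
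an iterated integral of meromorphic modular forms of level~12, whose constants of
integration we derive exactly. Two explicit series evaluate it for every complex photon
virtuality, thresholds included, with geometric ratio at most $0.564$ and proven
truncation bounds. We also prove that, contrary to expectation, these integrals cannot
be written in terms of multiple polylogarithms and elliptic polylogarithms at torsion
points. In the amplitude, all dilogarithms and trilogarithms of the one-loop bubble
cancel, and we obtain the four-pion cut with its exact threshold behavior.}

\begin{document}
\maketitle

\section{Introduction}

Once an amplitude has been reduced to master integrals, its usefulness depends on how
well those integrals are understood. Hadronic vacuum polarization (HVP) was computed to
three loops in two-flavor chiral perturbation theory in ref.~\cite{HVP}, and the result
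has recently been confirmed by Bijnens~\cite{Bijnens}. It depends on six elliptic master
integrals: $E_{1,2,3}(2;t)$ in two dimensions and the finite parts $\bar E_{4,5,6}(4;t)$
in four, where $t$ is the photon virtuality in units of the squared pion mass.

Lellouch, Lupo, Sj\"o and Vanhove~\cite{LLSV} gave closed forms for the first four,
building on the solution of the three-loop sunset by Bloch, Kerr and
Vanhove~\cite{BKV}. For $\bar E_5$ and $\bar E_6$, they used numerical contour integrals
over $E_1$. These integrals dominate the numerical uncertainty of the amplitude, and their
errors were found to be underestimated. The authors expected a solution in elliptic
polylogarithms of higher weight, and left the problem open. Ref.~\cite{Bijnens}, which
also needs these integrals for the scalar two-point function, takes them over from
refs.~\cite{HVP,LLSV}.

The closest other work concerns the three-loop photon self-energy in QED, whose cuts were
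obtained in ref.~\cite{LeeOni}. Forner, Nega and Tancredi~\cite{FNT} solved the uncut
integrals, in a family that contains the graph of $E_5$, as iterated integrals of $K3$
periods. They identified the boundary constants from numerical values and covered the
kinematic space with local series. The kernel we call $\kappa_1$ is, up to the choice of
period, that of their function $G_3$. Meromorphic modular forms are also known to enter
the sunset at higher orders in $\epsilon$~\cite{BDM,PWW}, and there are general numerical
codes for iterated integrals and elliptic polylogarithms~\cite{IterInt,GiNaC}.

In this work, we go beyond these results in four ways.
\begin{enumerate}
\item We express $\bar E_5$ and $\bar E_6$ through bubble functions, the sunset and
\emph{one} new function $W$, eqs.~\eqref{eq:E5} and~\eqref{eq:E6}. We write $W$ as an
iterated integral of modular forms, eq.~\eqref{eq:Wmod}, with all constants derived
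analytically.
\item We show that two series cover the whole $t$-plane, with no numerical integration or
matching, and we bound their truncation errors in eqs.~\eqref{eq:tail-small}
and~\eqref{eq:tail-large}.
\item We prove that the expected solution in elliptic polylogarithms does not exist, even
if arbitrary multiple polylogarithms are admitted alongside them.
\item We obtain a compact form of the amplitude, eq.~\eqref{eq:Pi}, and the threshold law
of its four-pion cut, eq.~\eqref{eq:4pi}.
\end{enumerate}

The paper is arranged as follows. Sec.~\ref{sec:def} collects the known results that we
use. Sec.~\ref{sec:red} reduces $\bar E_5$ and $\bar E_6$ to $W$, which is evaluated in
sec.~\ref{sec:W}. Sec.~\ref{sec:nogo} rules out elliptic polylogarithms. The consequences
for the HVP are given in sec.~\ref{sec:res}, and sec.~\ref{sec:concl} concludes.
Appendix~\ref{app:bounds} contains the estimates for the $q$-series.

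\section{Definitions}\label{sec:def}

The master integrals are normalized as in ref.~\cite{LLSV}. We abbreviate
$E\coloneqq E_1(2;t)$ and $\bar E_i\coloneqq\bar E_i(4;t)$, and set
\begin{equation}
\theta\coloneqq t\frac{\d}{\d t}\,,\qquad P\coloneqq(t-4)(t-16)\,,\qquad
\beta\coloneqq\sqrt{1-\frac4t}\,,\qquad \ell\coloneqq\log\frac{\beta+1}{\beta-1}\,.
\end{equation}
Then $t=2-2\cosh\ell$, $\p_\ell=\beta\theta$ and $\theta\beta=2/(\beta t)$. All functions
are defined for $t<0$, where $\ell>0$, and continued to $\Im t\geq0$. The lower half-plane
follows by complex conjugation. The bubble functions are
\begin{equation}
J_n\coloneqq\int_0^1\d x\,\log^n\big[1-x(1-x)t\big]\,,\qquad J_0=1\,,\qquad J_1=\beta\ell-2\,,
\end{equation}
with $J_2$ and $J_3$ known in terms of classical polylogarithms~\cite{HVP}. Integrating
$\p_x\{(1-2x)\log^n[1-x(1-x)t]\}$ over $[0,1]$ gives
\begin{equation}\label{eq:Jrec}
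(t-4)\,\theta J_n=2J_n+ntJ_{n-1}\qquad(n\geq1)\,.
\end{equation}
We take the following three results from the literature.

\bulletpoint
The sunset is analytic on $\mathbb C\setminus[16,\infty)$. For $t<16$, it is~\cite{BBBG,BKV}
\begin{equation}\label{eq:bessel}
E=-8\int_0^\infty xI_0(x\sqrt t)K_0(x)^4\,\d x\,.
\end{equation}
It satisfies $\cL E=24t$, where
\begin{equation}\label{eq:L}
\cL\coloneqq\theta\Delta+t(t-8)\theta+t(t-4)\,,\qquad \Delta\coloneqq P\theta^2+t(t-10)\theta\,.
\end{equation}
Its Taylor coefficients $a_n$ at $t=0$ are $a_0=-7\zeta(3)$, $a_1=[6-7\zeta(3)]/16$ and
\begin{equation}\label{eq:arec}
64(n+2)^3a_{n+2}=2(2n+3)(5n^2+15n+12)a_{n+1}-(n+1)^3a_n\,.
\end{equation}
The masters $E_2(2;t)=-\frac14(\theta+1)E$ and
$E_3(2;t)=\big[\frac1{2t}\theta^2+\frac18(\theta+1)\big]E$ follow by differentiation, and
$\bar E_4$ is a known linear combination of these and the $J_n$~\cite{LLSV}.

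\bulletpoint
With $q=e^{2\pi i\tau}$, $L\coloneqq\log q=2\pi i\tau$ and the Dedekind function $\eta$,
let
\begin{equation}\label{eq:tq}
t=-\bigg[\frac{\eta(q)\eta(q^3)}{\eta(q^2)\eta(q^6)}\bigg]^6,\qquad
\varpi\coloneqq\frac{[\eta(q^2)\eta(q^6)]^4}{[\eta(q)\eta(q^3)]^2}\,.
\end{equation}
The kernel $\cS$ of $\cL$ consists of $\varpi$ times the polynomials in $\tau$ of degree
at most two, and~\cite{BKV}
\begin{equation}\label{eq:Emod}
E=\varpi e\,,\qquad
e\coloneqq4L^3-16\zeta(3)+48\sum_{n\geq1}\frac{\psi(n)}{n^3}\frac{q^n}{1-q^n}\,,
\end{equation}
where $\psi$ has period 6 and $\{\psi(n)\}_{n=1}^6=\{1,-15,-8,-15,1,120\}$. The function
$t$ is a Hauptmodul for $\Gamma_0(6)^{+3}$~\cite{ChanZud,BKV}. It maps
\begin{equation}
\Omega\coloneqq\Big\{\Im\tau>0\;\Big|\;0\leq\Re\tau\leq\tfrac12\,,\
|\tau-\tfrac16|\geq\tfrac16\,,\ |\tau-\tfrac12|\geq\tfrac{\sqrt3}{6}\Big\}
\end{equation}
one-to-one onto $\{\Im t\geq0\}\setminus\{0\}$~\cite[sec.~3]{LLSV}. The left side of
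$\Omega$, the arc $C_1$ centered on $\frac16$, the arc $C_2$ centered on $\frac12$ and the
right side correspond to $t<0$, $0<t<4$, $4<t<16$ and $t>16$, respectively. The arcs meet
at $\tau_0=\frac14+\frac{i\sqrt3}{12}$, where $t=4$.

\bulletpoint
The master $\bar E_5$ is analytic at $t=0$ and obeys a second-order
equation~\cite[sec.~4]{LLSV}. Substituting $\p_\beta=\frac12\beta t\,\theta$ and
$u\coloneqq-t/4$, this equation reads
\begin{gather}
\frac{t-4}{4}\big(\cM\bar E_5-\cN E\big)=S\,,\label{eq:ode5}\\
\cM\coloneqq\big[(t-4)\theta+2\big](\theta+1)\,,\qquad
\cN\coloneqq\frac{P}{2t}\theta^2+\frac{5t-62}{6}\theta+\frac{t-8}{6}\,,\notag
\end{gather}
with
\begin{align}
S&=\tfrac13(1+u)J_3+2uJ_1J_2-(1+2u+6u^2)J_2-12u^2J_1^2
+\big[\tfrac{\pi^2}{2}(1+u)-2-24u^2\big]J_1\notag\\
&\quad+\tfrac13(34+46u+24u^2)+(1+u)\big[\tfrac23\zeta(3)-\tfrac{\pi^2}{6}(1+6u)\big]\,.
\end{align}
The homogeneous solutions behave as $t^{-1}$ and $t^{1/2}$, so $\bar E_5$ is the only
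solution that is analytic at $t=0$. The last master is
\begin{align}\label{eq:E6def}
\bar E_6&=\bigg[\frac{P}{12t^2}\theta^2+\frac{t-10}{12t}\theta+\frac1{24}\bigg]E
-\frac{(\theta+1)\bar E_5}{t}\notag\\
&\quad+\frac{-2J_3+6J_2+3(4-\pi^2)J_1+2\pi^2-8\zeta(3)-40}{24t}\,.
\end{align}

\section{The reduction of $E_5$ and $E_6$ to a single function}\label{sec:red}

We will need two primitives of the sunset. The first is not a new function:
\begin{equation}\label{eq:U}
U\coloneqq\int_0^tE\,\d t=\frac{1}{48}\Big[2E\,\Delta E-P(\theta E)^2+t(t-8)E^2\Big]\,.
\end{equation}
Indeed, the bracket vanishes at $t=0$, and $\theta$ maps it to $2E\,\cL E=48tE$.%
\footnote{This is the quadratic form behind the Griffiths relations among the periods
(see, e.g., ref.~\cite{FNT}), here applied to the inhomogeneous solution.}
The second is the function $W$ that is analytic at $t=0$, vanishes there, and satisfies
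\begin{equation}\label{eq:Wdef}
\p_\ell^2W=t(t-4)W''+(t-2)W'=F+3\ell^2\,,\qquad F\coloneqq(1+3\theta)E\,,
\end{equation}
where primes denote $t$-derivatives. In terms of these, the two masters are
\begin{align}
\bar E_5&=-\frac{J_3}{6}-J_1J_2+\frac{J_2}{2}+3J_1^2+\Big(1-\frac{\pi^2}{4}\Big)J_1
+\frac{\pi^2}{12}-\frac{\zeta(3)+11}{3}\notag\\
&\quad+\frac{\big[\Delta+P\theta+t(t-2)\big]E}{12t}+\frac{U-4W}{6t}-\frac{t-4}{3}W'\,,
\label{eq:E5}\\[1ex]
\bar E_6&=\frac{1}{t-4}\bigg[\frac{J_3}{12}+J_1J_2+\frac{5J_2}{4}+\frac{\pi^2-28}{8}J_1
+3+\frac{\pi^2}{4}\bigg]
-\bigg[\frac{t-16}{12t}\theta+\frac1{24}\bigg]E+\frac{W'}{3}\,.\label{eq:E6}
\end{align}
The rest of this section proves these formulae.

\subsection{The bubble terms}

For $\cD\coloneqq\frac14(t-4)\cM$, eq.~\eqref{eq:Jrec} gives $\cD1=-2(1+u)$ and
\begin{equation}
\begin{aligned}
\cD J_1&=-2(1+u)J_1+4u(1+u)\,,\\
\cD J_2&=-2(1+u)J_2+(4u+8u^2)J_1+8u^2\,,\\
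\cD J_3&=-2(1+u)J_3+(6u+12u^2)J_2+24u^2J_1\,,\\
\cD(J_1J_2)&=-2uJ_1J_2+4u^2J_2+(8u^2-4u)J_1^2+24u^2J_1\,.
\end{aligned}
\end{equation}
It follows that
\begin{equation}
Q\coloneqq-\frac{J_3}{6}-J_1J_2+\frac{J_2}{2}+\Big(1-\frac{\pi^2}{4}\Big)J_1
+\frac{\pi^2}{12}-\frac{\zeta(3)+17}{3}
\end{equation}
satisfies $\cD Q=S+4u(1+u)J_1^2$. Thus, $\bar E_5-Q$ is the unique solution, analytic at
$t=0$, of
\begin{equation}\label{eq:odeR}
\cM R=\cN E-tJ_1^2\,.
\end{equation}

\subsection{The elliptic terms}

Eq.~\eqref{eq:E5} claims that this solution is
\begin{equation}
R=\frac{\big[\Delta+P\theta+t(t-2)\big]E}{12t}+\frac{U-4W-2(t-4)\theta W}{6t}+3J_1^2+2\,.
\end{equation}
Both numerators vanish at $t=0$, so $R$ is analytic there. We apply the two factors of
$\cM$ in turn. The second factor, $\cM_1\coloneqq(t-4)\theta+2$, obeys
$\cM_1(h/\beta)=t\,\p_\ell h$ for any $h$. In particular, $\cM_1\theta W=t(F+3\ell^2)$.
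Using this and $\cL E=24t$, we find
\begin{equation}
\begin{aligned}
\theta\big[\Delta+P\theta+t(t-2)\big]E&=24t+\big[P\theta^2+2t(t-7)\theta+t(t+2)\big]E\,,\\
\theta\big[U-4W-2(t-4)\theta W\big]&=tE-2t\,\theta W-2t(F+3\ell^2)\,,\\
(\theta+1)J_1^2&=\ell^2-2\ell/\beta\,.
\end{aligned}
\end{equation}
Since $(\theta+1)R=\theta(tR)/t$, these add up to
\begin{equation}\label{eq:Z}
(\theta+1)R=\bigg[\frac{P}{12t}\theta^2+\frac{t-13}{6}\theta+\frac{t}{12}\bigg]E
+4+2\ell^2-\frac{6\ell}{\beta}-\frac{\theta W}{3}\,.
\end{equation}
Next, comparing powers of $\theta$ gives the operator identity
\begin{equation}
\cM_1\circ\bigg[\frac{P}{12t}\theta^2+\frac{t-13}{6}\theta+\frac{t}{12}\bigg]
=\cN+\frac t3(1+3\theta)+\frac{t-4}{12t}\cL\,,
\end{equation}
while $\cM_1(4+2\ell^2-6\ell/\beta)=8-2t+t\ell^2-tJ_1^2$. Hence,
\begin{equation}
\cM R=\cN E+\tfrac13tF+2(t-4)+8-2t+t\ell^2-tJ_1^2-\tfrac13t(F+3\ell^2)=\cN E-tJ_1^2\,,
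\end{equation}
which proves eq.~\eqref{eq:E5}. Eq.~\eqref{eq:E6} follows on inserting eq.~\eqref{eq:Z}
into eq.~\eqref{eq:E6def}, together with
\begin{equation}
\begin{aligned}
(t-4)\theta Q&=-\tfrac13J_3-4J_1J_2+\big(1-\tfrac32t\big)J_2-2tJ_1^2+tJ_1
+\big(1-\tfrac{\pi^2}{4}\big)(2J_1+t)\,,\\
(t-4)\big(2\ell^2-6\ell/\beta\big)&=2t\big(J_1^2+J_1-2\big)\,.
\end{aligned}
\end{equation}

\section{The evaluation of $W$}\label{sec:W}

\subsection{Constants of integration}

The behavior of $W$ at $t=4$ and $t=\infty$ is fixed by three integrals of $F$:
\begin{equation}\label{eq:sumrules}
\int_0^\pi F\big|_{t=2-2\cos\phi}\,\d\phi=-\pi^3\,,\qquad
\int_0^\infty F\,\d\ell=-14\zeta(3)\,,\qquad
\int_0^\infty\ell F\,\d\ell=0\,.
\end{equation}
To derive them, we start from the standard transforms~\cite{GR}
\begin{equation}\label{eq:transforms}
\begin{gathered}
\int_0^\pi I_0(x\sqrt t)\,\d\phi=\pi I_0(x)^2\,,\qquad
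\int_0^\infty I_0(x\sqrt t)\,\d\ell=2I_0(x)K_0(x)\,,\\
\int_0^\infty\ell\,I_0(x\sqrt t)\,\d\ell=2K_0(x)^2\,.
\end{gathered}
\end{equation}
The last is the Hankel inverse of the two-dimensional bubble,
$\int_0^\infty xI_0(x\sqrt t)K_0^2\,\d x=\ell/(2\sinh\ell)$. In eq.~\eqref{eq:bessel},
$1+3\theta$ acts on $I_0(x\sqrt t)$ as $1+\frac32x\p_x$. We move this derivative onto
$x^2K_0^4$, apply eq.~\eqref{eq:transforms}, and move it back. The order of integration
may be exchanged because $|I_0(x\sqrt t)|\leq|x^2t|^{-1/4}$ for $t<0$. The three integrals
become $-8\pi\,m(I_0,I_0)$, $-16\,m(I_0,K_0)$ and $-16\,m(K_0,K_0)$, where
\begin{equation}
m(a,b)\coloneqq\int_0^\infty xK_0^4\,\big(1+\tfrac32x\p_x\big)(ab)\,\d x\,.
\end{equation}
Such moments can be reduced with Wro\'nskians (compare refs.~\cite{BBBG,Zhou}). The
quantity $w_a\coloneqq x(K_0\,\p_xa-a\,\p_xK_0)$ equals $1$ for $a=I_0$ and $0$ for
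$a=K_0$, and
\begin{equation}
\tfrac12\p_x\big(x^2K_0^4ab\big)=xK_0^4\big(1+\tfrac32x\p_x\big)(ab)-xK_0^3(w_ab+w_ba)\,.
\end{equation}
The boundary terms vanish, so $m(a,b)=\int_0^\infty xK_0^3(w_ab+w_ba)\,\d x$. The known
values $\int_0^\infty xI_0K_0^3\,\d x=\pi^2/16$ and
$\int_0^\infty xK_0^4\,\d x=7\zeta(3)/8$~\cite{BBBG} then give eq.~\eqref{eq:sumrules}.

\subsection{The region $|t|\leq8$}\label{sec:small}

The two-pion cut of $W$ can be split off exactly. We write
\begin{equation}\label{eq:V}
W=\frac{\ell^4}{4}-\frac{\pi^2\ell^2}{2}+V\,,\qquad V=\sum_{n\geq1}v_nt^n\,,
\end{equation}
so that $\p_\ell^2V=F+\pi^2$. This is equivalent to
$n^2v_n-2(n+1)(2n+1)v_{n+1}=(3n+1)a_n+\pi^2\delta_{n0}$, which telescopes after
multiplication by $\binom{2n}{n}$:
\begin{equation}\label{eq:vn}
v_n=-\frac{1}{n^2\binom{2n}{n}}\bigg[\pi^2+\sum_{j=0}^{n-1}(3j+1)\binom{2j}{j}a_j\bigg]\,.
\end{equation}
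The average of $t^j$ over $\phi$ is $\binom{2j}{j}$, so the first of
eqs.~\eqref{eq:sumrules} says that $\sum_{j\geq0}(3j+1)\binom{2j}{j}a_j=-\pi^2$.
Therefore,
\begin{equation}
n^2\binom{2n}{n}v_n=\sum_{j\geq n}(3j+1)\binom{2j}{j}a_j\,.
\end{equation}
Inserting $K_0(x)\leq\sqrt{\pi/2x}\,e^{-x}$ into eq.~\eqref{eq:bessel} gives
$|a_n|\leq\pi^2\binom{2n}{n}/(n\,64^n)$ for $n\geq1$. Successive values of
$\binom{2j}{j}^2/64^j$ decrease by more than a factor $4$, and
$\binom{2n}{n}\leq4^n/\sqrt{\pi n}$, so
\begin{equation}
|a_n|\leq\frac{6}{n^{3/2}\,16^n}\,,\qquad
|v_n|\leq\frac{16\pi^2}{3}\frac{\binom{2n}{n}}{n^2\,64^n}\leq\frac{30}{n^{5/2}\,16^n}\,.
\end{equation}
Thus, $V$ is analytic for $|t|<16$ and hence, by its differential equation, on all of
$\mathbb C\setminus[16,\infty)$. Its only cut is the four-pion one. Denoting by $\delta_N$
the error made by dropping all terms with $n>N$, we have
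\begin{equation}\label{eq:tail-small}
|\delta_NV|\leq\frac{30\cdot2^{-N}}{(N+1)^{5/2}}\,,\qquad
|\delta_NV'|\leq\frac{4\cdot2^{-N}}{(N+1)^{3/2}}\qquad\text{for }|t|\leq8\,.
\end{equation}
This region includes the threshold $t=4$.

\subsection{Iterated integrals of modular forms}

Integrating eq.~\eqref{eq:Wdef} from $\ell=0$ and using the other two of
eqs.~\eqref{eq:sumrules}, we get
\begin{equation}\label{eq:WXY}
\p_\ell W=\ell^3-14\zeta(3)+X\,,\qquad W=\frac{\ell^4}{4}-14\zeta(3)\,\ell+Y\,,
\end{equation}
where $X\coloneqq-\int_\ell^\infty F\,\d\ell'$ and
$Y\coloneqq\int_\ell^\infty(\ell'-\ell)F\,\d\ell'$ both vanish as $q\to0$.

It remains to express $\ell$ through $q$. Let $k(q)\coloneqq\vartheta_2(q)^2/\vartheta_3(q)^2$
be the Jacobi modulus. For $0<q<1$, the cubic modular equation has the classical
parametrization~\cite[ch.~19, entry~5]{Berndt}
\begin{equation}
k(q)^2=\frac{s(2+s)^3}{(1+2s)^3}\,,\qquad k(q^3)^2=\frac{s^3(2+s)}{1+2s}\,,\qquad0<s<1\,.
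\end{equation}
Together with $[\eta(q)/\eta(q^2)]^{24}=16(1-k^2)^2/k^2$, it turns eq.~\eqref{eq:tq} into
\begin{equation}\label{eq:roots}
\Big\{\sqrt{-t},\ \sqrt{4-t},\ \sqrt{16-t}\Big\}
=\frac{2\big\{1-s^2,\ 1+s+s^2,\ 1+4s+s^2\big\}}{\sqrt{s(2+s)(1+2s)}}\,.
\end{equation}
Consequently,
\begin{equation}\label{eq:y}
e^{-\ell}=\frac{s(1+2s)}{2+s}=\frac{k(q^3)}{k(q)}
=\bigg[\frac{\eta(q^2)^3\eta(q^3)\eta(q^{12})^2}{\eta(q)\eta(q^4)^2\eta(q^6)^3}\bigg]^4.
\end{equation}
This is a modular function for $\Gamma_0(12)$ with no zeros or poles for $\Im\tau>0$.
It never equals $1$, since $t\neq0$. Thus, $\ell$ and $\beta=\coth(\ell/2)$ are
holomorphic functions of $\tau$. With $D\coloneqq\d/\d L$ and
$D\log k=\frac12\vartheta_4^4$~\cite{AGM}, we obtain the weight-2 form
\begin{equation}
\lambda\coloneqq-D\ell=\tfrac12\big[3\vartheta_4(q^3)^4-\vartheta_4(q)^4\big]
=1+4q-12q^2+4q^3+\ldots
\end{equation}
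The definitions of $X$ and $Y$ now read
\begin{equation}\label{eq:DXY}
DX=\frac{3DE}{\beta}-\lambda E\,,\qquad DY=-\lambda X\,.
\end{equation}

We introduce three forms of weight 4,
\begin{equation}
f\coloneqq1+2\sum_{m,n\geq1}\psi(n)m^3q^{mn}\,,\qquad
\kappa_1\coloneqq\frac{t+2}{t-4}\lambda\varpi\,,\qquad
\kappa_2\coloneqq\frac{\lambda\varpi}{\beta}\,.
\end{equation}
The first is an Eisenstein series, whereas $\kappa_1$ and $\kappa_2$ have poles where
$t=4$. Iterated integrals are defined by $I()=1$ and
$I(f_1,\ldots,f_n)=D^{-1}[f_1I(f_2,\ldots,f_n)]$, where $D^{-1}$ is the primitive with no
constant term as a series in $q$ and $L$. In this notation, $e=24I(1,1,f)-16\zeta(3)$.
Since $D(1/\beta)=2\lambda/(t-4)$, eq.~\eqref{eq:DXY} gives $X=3E/\beta-D^{-1}(\kappa_1e)$.
One more integration yields
\begin{align}\label{eq:Wmod}
W=\frac{\ell^4}{4}-14\zeta(3)\,\ell
&+24\big[I(\lambda,\kappa_1,1,1,f)-3I(\kappa_2,1,1,f)\big]\notag\\
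&-16\zeta(3)\big[I(\lambda,\kappa_1)-3I(\kappa_2)\big]\,,
\end{align}
which is our closed form for $W$.

\subsection{Obtaining $q$ from $t$}\label{sec:nome}

We need the nome only for $|t|\geq8$. The transformation law of $\eta$ shows that
$\tau\mapsto1/(6\bar\tau)$ sends $t$ to $64/\bar t$. This reflection preserves $\Omega$,
so $|t|=8$ is the arc $|\tau|^2=\frac16$, and $|t|\geq8$ is the part of $\Omega$ with
\begin{equation}\label{eq:region}
|\tau|^2\geq\tfrac16\,,\qquad|\tau|^2\geq\Re\tau-\tfrac16\,.
\end{equation}
Here, the second inequality describes the outside of $C_2$. Using the first for
$\Re\tau\leq\frac13$ and the second for $\Re\tau\geq\frac13$, we find
$\Im\tau\geq\sqrt2/6$. With $r_0\coloneqq e^{-\pi\sqrt3/6}$, the value of $|q|$ at $\tau_0$,
this means that
\begin{equation}\label{eq:ratio}
\varrho\coloneqq\frac{|q|}{r_0}\leq e^{-\pi(2\sqrt2-\sqrt3)/6}<0.564
\qquad\text{for }|t|\geq8\,.
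\end{equation}

The sum of the inequalities~\eqref{eq:region} is $|\tau-\frac14|\geq\frac14$, and it is
strict for $\Im t>0$. This is the domain in which the classical inversion of the modulus
holds with principal branches~\cite{AGM}. Reading off $k$ from eq.~\eqref{eq:roots}, we
have
\begin{equation}\label{eq:nome}
L=-\pi\,\frac{\mathrm K(1-k^2)}{\mathrm K(k^2)}\,,\qquad
k=\frac{8\big(\sqrt{-t}+\sqrt{4-t}\big)}{\big(\sqrt{-t}+\sqrt{16-t}\big)^2}\,,
\end{equation}
where $\mathrm K(m)=\int_0^{\pi/2}(1-m\sin^2\phi)^{-1/2}\d\phi$. All branches are
principal, and positive $t$ is approached from above. For our purposes, this replaces the
piecewise construction of ref.~\cite[sec.~3.4]{LLSV}.

\subsection{The region $|t|\geq8$}\label{sec:large}

By eq.~\eqref{eq:DXY}, $X=\sum_{n\geq1}X_nq^n$ and $Y=\sum_{n\geq1}Y_nq^n$, where the
coefficients are polynomials in $L$ of degree at most three:
\begin{equation}\label{eq:XnYn}
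X_n=\sum_{j=0}^3\frac{(-\p_L)^j}{n^{j+1}}\,[q^n]\bigg(\frac{3DE}{\beta}-\lambda E\bigg)\,,
\qquad
Y_n=-\sum_{j=0}^3\frac{(-\p_L)^j}{n^{j+1}}\,[q^n](\lambda X)\,.
\end{equation}
Here, $[q^n]$ extracts the coefficient of $q^n$ at fixed $L$. The first two orders are
\begin{equation}
\begin{alignedat}{2}
X_1&=8L^3+12L^2-24L+24-32\zeta(3)\,,\qquad&X_2&=120\,,\\
Y_1&=-8L^3+12L^2-24+32\zeta(3)\,,\qquad&Y_2&=-16L^3+48L-132+64\zeta(3)\,.
\end{alignedat}
\end{equation}
We show in appendix~\ref{app:bounds} that these series converge for $|q|<r_0$ and that,
with $\Lambda\coloneqq\max(6,|L|)$,
\begin{equation}\label{eq:tail-large}
|\delta_NX|\leq600\,\Lambda^3\varrho^{N+1}\,,\qquad
|\delta_NY|\leq\frac{4500\,\Lambda^3\varrho^{N+1}}{N+\frac12}\qquad\text{for }|t|\geq8\,.
\end{equation}
Since $\Lambda^3\varrho\to0$ as $t\to\infty$, the convergence is uniform on this whole
region, which includes the threshold $t=16$.

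The derivatives of $E$ can also be put in a form that is regular at $t=16$. Abel's formula
for the Wro\'nskian of $\varpi$, $\varpi L$ and $\varpi L^2$, normalized at $q=0$, gives
$(Dt/t)^2=P\varpi^2$. As $Dt/t=-\beta\lambda$, it follows that
\begin{equation}\label{eq:regular}
\Delta E=\Big(\frac1\varpi D\Big)^2E\,,\qquad
P\theta E=-\frac{\beta\lambda}{\varpi^2}DE\,,\qquad
P(\theta E)^2=\Big(\frac{DE}{\varpi}\Big)^2.
\end{equation}

\section{Why elliptic polylogarithms do not suffice}\label{sec:nogo}

One may wonder whether the poles of $\kappa_1$ and $\kappa_2$ could be avoided by a better
choice of representation. To make the question precise, let $\mathbb F$ be the field of
germs at a generic point $t<0$ that is generated by
\begin{itemize}
\item[(a)] all functions of $\tau$ that are meromorphic on the entire upper half-plane, and
\item[(b)] all algebraic functions of $t$ and all iterated integrals of algebraic
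one-forms in $t$.
\end{itemize}
Class (a) contains $E_{1,2,3}$, the iterated integrals of holomorphic modular forms of any
level, and the elliptic polylogarithms of any weight at torsion points, such as those used
in refs.~\cite{BKV,LLSV}. Class (b) contains the multiple polylogarithms with algebraic
arguments. We prove the following.

\medskip
\emph{Neither $\bar E_5$ nor $\bar E_6$ lies in $\mathbb F$. In fact, each is
transcendental over $\mathbb F$.}
\medskip

Excluding polylogarithms through their unipotent monodromy is a familiar idea (see
ref.~\cite{McCune} for a recent use). Here, we need a loop that is invisible to both
classes at once but still changes $W$.

\subsection{Loops that leave both classes unchanged}

Suppose that $\Phi\in\{\bar E_5,\bar E_6\}$ is a root of a nonzero polynomial over
$\mathbb F$. Its coefficients involve finitely many generators, to which we add $\beta$
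and the building blocks of $J_{1,2,3}$. Remove from the $t$-sphere the points
$0,4,16,\infty$ and the singularities of the generators of class (b). In the fundamental
group of what remains, let $G$ be the finite-index subgroup that fixes all the algebraic
functions and one-forms involved.

The group $G$ acts unipotently on iterated integrals~\cite{Chen}. For some $m$, all
$m$-fold nested commutators in $G$ therefore fix the generators of class (b). Let
$G_\tau$ be the normal subgroup of $G$ that fixes the germ $\tau(t)$. It fixes class (a),
and in particular $E$, $U$, $\ell$ and $\cS$.

For $\nu\in G_\tau$ and $Z\in\mathbb CE+\cS$, define
\begin{equation}
\chi_Z(\nu)\coloneqq\oint_\nu(1+3\theta)Z\,\d\ell\,.
\end{equation}
By eq.~\eqref{eq:Wdef}, continuation along $\nu$ acts as
\begin{equation}\label{eq:shift}
\p_\ell W\to\p_\ell W+\chi_E(\nu)\,,\qquad W\to W+\chi_E(\nu)\,\ell+c(\nu)\,,
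\end{equation}
where $c(\nu)$ is a constant. For $\gamma\in G$, let $Z^\gamma$ be the continuation of $Z$
along $\gamma$, and let $[\gamma,\nu]\in G_\tau$ be the loop that runs through $\gamma$,
$\nu$, $\gamma^{-1}$ and $\nu^{-1}$ in that order. Since $\nu$ fixes $Z^\gamma$, the
contributions of $\gamma$ and $\gamma^{-1}$ cancel, leaving
\begin{equation}\label{eq:comm}
\chi_Z([\gamma,\nu])=\chi_{Z^\gamma-Z}(\nu)\,.
\end{equation}

\subsection{A loop that changes $W$}

We need two facts about $\cS$.

\bulletpoint
\emph{There is a $\nu_0\in G_\tau$ for which $Z\mapsto\chi_Z(\nu_0)$ does not vanish on
$\cS$.} Near $t=4$, $\tau$ is a holomorphic function of $\beta$. A loop $\nu_0$ that
circles $t=4$ exactly $2r$ times thus lies in $G_\tau$ for a suitable $r\geq1$. The
exponents of $\cL$ at $t=4$ are $0,\frac12,1$, so some $Z\in\cS$ has the expansion
$z_0+z_1\beta+\ldots$ with $z_1\neq0$. The form
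$(1+3\theta)Z\,\d\ell=Z\,\d\ell+3\,\d Z/\beta$ has residue $3z_1$ at $\beta=0$, so
$\chi_Z(\nu_0)=6\pi irz_1\neq0$.

\bulletpoint
\emph{$G$ acts irreducibly on $\cS$.} It contains powers of the loops around $t=\infty$
and $t=0$, which act as single unipotent Jordan blocks associated with the cusps
$\tau=i\infty$ and $\tau=0$. The nontrivial invariant subspaces of the first are
$\langle\varpi\rangle$ and $\langle\varpi,\varpi\tau\rangle$. Those of the second are
$\langle\varpi\tau^2\rangle$ and $\langle\varpi\tau,\varpi\tau^2\rangle$. None is common
to both.

\medskip
Now let $\cS_1$ be the span of all $E^\gamma-E$ with $\gamma\in G$, and let $\cS_{j+1}$ be
the span of all $Z^\gamma-Z$ with $Z\in\cS_j$. These are $G$-invariant subspaces of $\cS$.
The term $4L^3$ in eq.~\eqref{eq:Emod} shows that $\cS_1\neq0$, so $\cS_1=\cS$. Since $G$
acts nontrivially on $\cS$, induction gives $\cS_j=\cS$ for all $j$. Applying
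eq.~\eqref{eq:comm} $m$ times, we conclude that some
\begin{equation}
\nu=\big[\gamma_1,[\gamma_2,\ldots[\gamma_m,\nu_0]\ldots]\big]
\end{equation}
has $\chi\coloneqq\chi_E(\nu)\neq0$.

This loop fixes all the chosen generators. By eqs.~\eqref{eq:E5}, \eqref{eq:E6}
and~\eqref{eq:shift}, however, it shifts the two masters by
\begin{equation}
\delta\bar E_5=-\frac{2(\chi\ell+c)}{3t}-\frac{\chi\beta}{3}\,,\qquad
\delta\bar E_6=\frac{\chi}{3\beta t}\,.
\end{equation}
Both shifts are nonzero, the first because $\ell$ is not algebraic, and both are fixed by
$\nu$. The polynomial would then have the infinitely many roots $\Phi+j\,\delta\Phi$,
$j\in\mathbb Z$, which is impossible. This completes the proof.

\section{Results}\label{sec:res}

\subsection{The master integrals as functions of $t$}

Eqs.~\eqref{eq:E5} and~\eqref{eq:E6} evaluate $\bar E_5$ and $\bar E_6$ wherever they are
finite.
\begin{itemize}
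\item For $|t|\leq8$, $E$ and $W$ are given by eqs.~\eqref{eq:arec}, \eqref{eq:V}
and~\eqref{eq:vn}. The series have geometric ratio at most $\frac12$.
\item For $|t|\geq8$, $q$ is given by eq.~\eqref{eq:nome}, and $E$ and $W$ by
eqs.~\eqref{eq:Emod}, \eqref{eq:WXY} and~\eqref{eq:XnYn}, with $W'=\p_\ell W/(\beta t)$.
The series have geometric ratio below $0.564$.
\end{itemize}
In both regions, $U$ follows from eq.~\eqref{eq:U}, and the same series for $E$ supply the
other four masters. The coefficients lie in $\mathbb Q+\mathbb Q\pi^2+\mathbb Q\zeta(3)$
and can be generated exactly. As a check, expanding around $t=0$ gives
\begin{equation}
\begin{aligned}
\bar E_5&=\frac{4+\pi^2-32\zeta(3)}{12}+\frac{34+8\pi^2-105\zeta(3)}{192}\,t+\mathcal O(t^2)\,,\\
\bar E_6&=\frac{14\zeta(3)-\pi^2-4}{16}+\frac{21\zeta(3)-\pi^2-15}{96}\,t+\mathcal O(t^2)\,,
\end{aligned}
\end{equation}
in agreement with ref.~\cite[app.~A]{LLSV}.

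\subsection{The HVP}

The part of the three-loop HVP that is free of low-energy constants is
$\bar\Pi\coloneqq\bar\Pi_E+\bar\Pi_J+\bar\Pi_\zeta$, as given in
ref.~\cite[sec.~5.4]{LLSV}. It contains the two masters in the combination
\begin{equation}
-\frac{3t^2-13t-6}{9t}\,\bar E_5+\frac{(t-4)(t^2-34t+150)}{54}\,\bar E_6\,.
\end{equation}
When eqs.~\eqref{eq:E5} and~\eqref{eq:E6} are inserted, the resulting terms in $J_3$,
$J_1J_2$ and $J_2$ are exactly the negatives of those in $\bar\Pi_J$. The explicit
$\pi^2$ terms cancel as well. We omit the terms proportional to the chiral logarithm,
which are polynomials in $J_1$ and carry over unchanged. What remains is
\begin{align}\label{eq:Pi}
\bar\Pi&=-\frac{\big[c_2\Delta+c_1P\theta+tc_0\big]E}{46656\,t^2}
+\frac{3t^2-13t-6}{54t^2}(4W-U)\notag\\
&\quad+\frac{(t-4)(t^3-16t^2+72t-36)}{162t}W'\notag\\
&\quad-\frac{(t-4)^3}{54t}J_1^3-\frac{2t^3-9t^2+41t-88}{54t}J_1^2
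-\frac{155t^2-2702t+12648}{3888}J_1\notag\\
&\quad+\frac{28021t^2}{139968}-\frac{71063t}{23328}-\frac{24041}{972}
+\frac{77\zeta(3)}{4}+\frac{1150}{27t}\,,
\end{align}
with
\begin{equation}
\begin{aligned}
c_2&=143t^3-1156t^2-33472t+67824\,,\\
c_1&=143t^3-1520t^2-14880t+14976\,,\\
c_0&=143t^4-2946t^3-384t^2+176848t-336384\,.
\end{aligned}
\end{equation}
This expression has no pole at $t=0$ and vanishes there. At the two-pion threshold, the
term of order $\beta$ in $\Im\bar\Pi$ cancels, as a P-wave requires. The latter
cancellation tests the coefficient of $\ell^2$ in eq.~\eqref{eq:V}.

The loop of sec.~\ref{sec:nogo} shifts $\bar\Pi$ by a nonzero rational function times
$\ell$, plus an algebraic function. Hence, $\bar\Pi$ itself is transcendental over
$\mathbb F$.

The same simplification occurs in the isoscalar scalar two-point function of
ref.~\cite[eqs.~(4.7--8)]{Bijnens}. There, the masters appear as
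$\frac14(25-6t)\bar E_5-\frac1{12}t(t-4)(7t-22)\bar E_6$, and $J_3$, $J_1J_2$ and $J_2$
again drop out of the sum.

\subsection{The four-pion cut}

By eq.~\eqref{eq:V}, the two-pion cut of $\bar\Pi$ is elementary, since it comes only from
powers of $\ell$. The four-pion cut is given by the first two lines of eq.~\eqref{eq:Pi},
with $E$, $U$ and $W$ replaced by $\Im E$, $\Im U$ and $\Im V$.

To expand it at threshold, let $\xi\coloneqq t/16-1$. The large-$x$ tail of
eq.~\eqref{eq:bessel} shows that the leading nonanalytic term of $E$ is
$2\pi^2\sqrt{-\xi}$. The higher terms follow from $\cL\Im E=0$ and
$\p_\ell^2\Im V=\Im F$. In units of $-2\pi^2\sqrt\xi$ and up to $\mathcal O(\xi^5)$,
\begin{equation}
\begin{aligned}
\Im E&=1-\xi+\xi^2-\tfrac{107}{105}\xi^3+\tfrac{37}{35}\xi^4\,,\\
\Im\Delta E&=-128\big(1+\xi-\tfrac15\xi^2+\tfrac{13}{105}\xi^3-\tfrac{11}{105}\xi^4\big)\,,\\
\Im P\theta E&=64\big(\tfrac32-\xi-\xi^2+\tfrac45\xi^3-\tfrac{73}{105}\xi^4\big)\,,\\
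\Im(4V-U)&=-\tfrac{32}{5}\xi^2+\tfrac{352}{35}\xi^3-\tfrac{1376}{105}\xi^4\,,\\
\Im V'&=\tfrac14-\tfrac12\xi+\tfrac45\xi^2-\tfrac{247}{210}\xi^3+\tfrac{58}{35}\xi^4\,.
\end{aligned}
\end{equation}
In eq.~\eqref{eq:Pi}, the first four orders cancel, leaving
\begin{equation}\label{eq:4pi}
\Im\bar\Pi\big|_{4\pi}=\frac{8\pi^2}{21}\Big(\frac{t}{16}-1\Big)^{9/2}
\big[1+\mathcal O(t-16)\big]\,.
\end{equation}
The coefficient is positive, and the power is that of four-body phase space, $\xi^{7/2}$,
times one P-wave factor. This quantifies the slow opening of the cut that was observed
numerically in ref.~\cite{LLSV}.

\section{Conclusions and outlook}\label{sec:concl}

All six elliptic master integrals of the three-loop HVP are now known in closed form.
Beyond the sunset, they require only the function $W$. Two series with exact coefficients
and proven error bounds evaluate it for any $t$, so contour integration is no longer
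needed. We have not implemented these series, and make no statement about running times.

The function $W$ is necessarily of a new type relative to the other four masters. The
obstruction is a logarithmic branch point at $t=4$ on the sheets reached through the
four-pion cut. Our proof covers elliptic polylogarithms at torsion points of the sunset
curve and curves isogenous to it. It does not address arguments that move with $t$ in a
more general way.

The QED photon self-energy involves the same kernel $\kappa_1$~\cite{FNT}. It would be
interesting to see whether the Bessel sum rules and the two-series covering used here also
give exact constants and error bounds in that case.

\appendix
\section{Truncation bounds for the $q$-series}\label{app:bounds}

The only poles in eq.~\eqref{eq:DXY} come from $1/\beta$, so we bound its coefficients
first. We claim that $\beta$ omits $(-\infty,0]$ on the disk $|q|<r_0$. By complex
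conjugation, it suffices to consider $0\leq\Re\tau\leq\frac12$ and
$\Im\tau>\frac{\sqrt3}{12}$. This region consists of a part of $\Omega$ and two caps, one
inside $C_1$ and one inside $C_2$.

The two circles are orthogonal. The arc of either that lies inside the other stays at
heights $\Im\tau\leq\frac{\sqrt3}{12}$. Reflection in $C_2$ preserves the line
$\Re\tau=\frac12$. The other reflections of the vertical sides of $\Omega$ are semicircles
with diameters $[0,\frac16]$, $[\frac16,\frac14]$ and $[\frac13,\frac12]$, whose heights
are at most $\frac1{12}$. Each cap therefore lies in the mirror image of $\Omega$ in the
corresponding circle, and the first cap meets no side of that image other than $C_1$.

On $\Omega\setminus\{\tau_0\}$, $\beta$ is nonzero and lies in the closed first quadrant.
It is imaginary on $C_1$ and real on $C_2$. By Schwarz reflection, $\Im\beta>0$ on the
first cap, while $\beta$ is nonzero and in the closed fourth quadrant on the second. This
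proves the claim.

Thus, $\beta^{-1/2}$ is holomorphic with positive real part for $|q|<r_0$, and it equals
$1$ at $q=0$. By Carath\'eodory's lemma, its $n$-th coefficient is at most $2r_0^{-n}$ in
modulus. Squaring, we get
\begin{equation}\label{eq:cara}
\big|[q^n]\beta^{-1}\big|\leq4n\,r_0^{-n}\qquad(n\geq1)\,.
\end{equation}

For a polynomial $h=\sum_{j=0}^3h_jL^j$, let $\|h\|\coloneqq\sum_j|h_j|\Lambda^j$, so that
$|h|\leq\|h\|$. Since $\Lambda\geq6$, we have $\|\p_Lh\|\leq\frac12\|h\|$. The operator
$\sum_j(-\p_L)^j/n^{j+1}$ in eq.~\eqref{eq:XnYn} then has norm at most $1/(n-\frac12)$.
For a series $H$ with such coefficients, let
$\nrm H\coloneqq\sum_n\big\|[q^n]H\big\|\,r_0^n$.

We have $\varpi=q\,\Psi(q)^2\Psi(q^3)^2$, where $\Psi(q)=\sum_{n\geq0}q^{n(n+1)/2}$ has
nonnegative coefficients, and $\vartheta_3$ majorizes $\vartheta_4$. At $r_0<0.404$, these
theta series obey $\Psi(r_0)<1.4745$, $\Psi(r_0^3)<1.0663$, $D\Psi(r_0)<0.63$,
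$(D\Psi)(r_0^3)<0.067$, $\vartheta_3(r_0)<1.862$ and $\vartheta_3(r_0^3)<1.132$. Hence,
\begin{equation}
\nrm\varpi<1\,,\qquad\nrm{D\varpi}<2.3\,,\qquad\nrm\lambda<7.5\,.
\end{equation}
Each $q$-coefficient of the sum in eq.~\eqref{eq:Emod} is bounded by
$\sum_n|\psi(n)|/n^3<6$. Using $\Lambda^3\geq216$, we find
\begin{equation}
\begin{aligned}
\nrm e&\leq4\Lambda^3+16\zeta(3)+\frac{288\,r_0}{1-r_0}\leq5\Lambda^3\,,\\
\nrm{De}&\leq12\Lambda^2+\frac{288\,r_0}{(1-r_0)^2}\leq4\Lambda^3\,.
\end{aligned}
\end{equation}
It follows that $\nrm E\leq5\Lambda^3$ and $\nrm{DE}\leq15.5\,\Lambda^3$, which also
bounds the truncation errors of the series for $E$ and $DE$.

Since $DE$ has no $q^0$ term, eq.~\eqref{eq:cara} gives
$r_0^n\big\|[q^n](DE/\beta)\big\|\leq4(n-\frac12)\nrm{DE}$. Eq.~\eqref{eq:XnYn} then
yields
\begin{equation}
r_0^n\|X_n\|\leq12\nrm{DE}+2\nrm\lambda\nrm E\leq261\,\Lambda^3\,,\qquad
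r_0^n\|Y_n\|\leq\frac{7.5\cdot261\,\Lambda^3}{n-\frac12}\,.
\end{equation}
Both series therefore converge for $|q|<r_0$. They represent $X$ and $Y$ for large
negative $t$, and hence by analytic continuation for all $|t|\geq8$. Summing the geometric
tails with $\varrho<0.564$ gives eq.~\eqref{eq:tail-large}.

\end{document}
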